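\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ii}{\mathbf i}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sect}[1]{\par\bigskip\centerline{\bf #1}\nobreak\medskip}
\newcommand{\head}[1]{\par\medskip{\bf #1}}
\newcommand{\done}{\ $_\blacksquare$\par\medskip}

\title{A real hyperbolic disc bundle with $|e/\chi|=19/31$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the disc bundle of Euler number $38$ over the closed orientable surface of genus $32$ carries a complete, convex cocompact, real hyperbolic metric. Its ratio $|eM/\chi S|=\frac{19}{31}$ exceeds the value $\frac35$ stated by Anan$'$in and Chiovetto and the value $\frac12$ obtained by Luo. The Gromov--Lawson--Thurston conjecture predicts that this ratio is at most $1$. The example comes from a hypergeometric representation of the $(2,8,13)$ triangle group. The proof rests on a finite criterion that recognizes a disc bundle without a fundamental polyhedron.
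\end{abstract}
\maketitle

\sect{1. Introduction}

Let $M\to S$ be an oriented open disc bundle over a closed connected oriented surface of genus at least~$2$. Up to diffeomorphism, $M$ is determined by the Euler characteristic $\chi S$ and the Euler number $eM$, which is the self-intersection of the zero section. Both are multiplied by the degree under a finite cover, so the natural quantity to study is their ratio. Gromov, Lawson, and Thurston [GLT] proposed that hyperbolic geometry bounds it.

\head{1.1. GLT-conjecture.} If $M$ carries a complete real hyperbolic metric, then $|eM/\chi S|\leqslant1$.

\medskip

In [ACh], the converse implication is included in the conjecture. For the complex hyperbolic analogue, see [AGG].

\head{1.2. Known results.} Kapovich [Kap] bounded $|eM|$ by a double exponential in $|\chi S|$. Ho [Ho] gave a quadratic bound in the number of faces for fundamental domains of a certain type. The inequality in 1.1 can fail when $M$ is only homotopy equivalent to $S$, as Kuiper showed in [Kui2].

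Nontrivial hyperbolic disc bundles were constructed in [GLT] and [Kui1], the latter reaching the ratio~$\frac13$. Luo [Luo] reached $\frac12$. More recently, Bronstein [Bro] obtained almost-Fuchsian examples in large genus by means of minimal surfaces.

The largest ratio that we have found in the literature is $\frac35$, stated by Anan$'$in and Chiovetto [ACh]. We must point out a difficulty with their argument, at least in the version posted on arXiv. Their groups have finite index in groups generated by reflections in hyperplanes. A finite cover of the resulting manifold therefore has an orientation-reversing isometry. This isometry acts on $H_2\simeq\mathbb Z$ by $\pm1$, which forces $e=-e$. So those bundles appear to be trivial, and the previous record would then be Luo's. Nothing below depends on this remark or on the results of [ACh].

\head{1.3. Main result.} {\sl The disc bundle with $eM=38$ over the closed orientable surface of genus $32$ admits a complete convex cocompact real hyperbolic metric. For this bundle,
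$$|eM/\chi S|=\tfrac{19}{31}>\tfrac35.$$}

Finite covers give $eM=38d$ in genus $31d+1$ for every $d\geqslant1$. The statement follows from Theorem~3.5 and Calculation~3.6. Conjecture 1.1 remains open.

As in [GLT], [Kui1], and [ACh], we start from a symmetric tessellation of the hyperbolic plane and twist it in $\HH^4$ by elliptic isometries. The triangle group contains the reflection in a {\it point\/} of $\HH^4$, which preserves orientation. Up to signs, such groups are the hypergeometric groups of [BeH]; the role of point reflections in them was exploited in [FMS].

The main new ingredient is the way in which the topology is identified. To each line of the tessellation we attach a hyperplane. In a necklace construction, the hyperplanes attached to disjoint lines have to be disjoint. We allow them to intersect, and require only that they separate the centres of the tiles correctly. This follows from finitely many inequalities by an argument of ping-pong type (see [BrT] and [BaN] for ping-pong in other hypergeometric groups). We then show that the unwanted intersections do not affect the topology. That step borrows from Sageev's treatment of half-spaces [Sag] and from the critical point theory of Grove and Shiohama [GrS].

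\sect{2. Construction}

Let $V$ be a real linear space with a form $\la-,-\ra$ of signature $(4,1)$, and let $\HH^4$ be a sheet of the hyperboloid $\la z,z\ra=-1$. A {\it coordinate system\/} is an identification of $V$ with $\RR\oplus\CC\oplus\CC$ in which
$$\la z,z'\ra=-z_0z'_0+\re(z_1\bar z'_1+z_2\bar z'_2)$$
and $z_0>0$ on $\HH^4$. We write $\ii=\sqrt{-1}$.

Fix integers $p,q\geqslant4$ with $\frac1p+\frac1q<\frac12$, and integers $0<k<\frac p2$ and $0<l<\frac q2$. Suppose that two coordinate systems $z$ and $\zeta$ define the same complex conjugation on $V$. Put
$$A:=\diag(1,e^{2\pi\ii/p},e^{2\pi\ii k/p})\ \text{ in the system }z,\qquad
B:=\diag(1,e^{2\pi\ii/q},e^{2\pi\ii l/q})\ \text{ in the system }\zeta,$$
and let $a,b\in\HH^4$ be the fixed points of $A,B$. These data and a vector $n\in V$ form a {\it configuration\/} if
\begin{itemize}
\item[(i)] $\sigma:=BA^{-1}$ is the reflection $v\mapsto-v-2\la v,x\ra x$ in a point $x\in\HH^4$;
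\item[(ii)] $\bar n=n$, $\la n,n\ra=1$, and $\la n,x\ra=0$;
\item[(iii)] $z_1(b)\ne0$ and $\zeta_1(a)\ne0$.
\end{itemize}
Conjugation inverts $A$ and $B$. Hence $\bar x=A^{-1}x$, and $n$ is orthogonal to $A^{-1}x$ as well. By (iii), $x\ne a$, so $\bar x\ne x$.

A configuration defines an orientation-preserving action on $\HH^4$ of the triangle group
$$G:=\big\la A,\sigma\mid A^p=\sigma^2=(\sigma A)^q=1\big\ra.$$
The group $G$ also has its usual cocompact action on $\HH^2$, with $A$ rotating counterclockwise. The orbit of the fixed point $\xi\in\HH^2$ of $\sigma$ is the vertex set of a tessellation by regular $p$-gons and $q$-gons, called {\it tiles.} Four tiles meet at each vertex. The tiles $T_A$ and $T_B$ stabilized by $A$ and $B$ share the edge $e$ that joins $A^{-1}\xi$ to $\xi$, and $G$ acts simply transitively on the edges.

Since $G$ contains the half-turn about every vertex, the edges line up into complete geodesics, called {\it lines.} A {\it half-plane\/} always means an open half-plane bounded by a line. We write $h^*$ for the half-plane opposite to $h$. Two half-planes are {\it apart\/} if their closures are disjoint; their distance is then positive. No three lines cross pairwise, since a smallest triangle bounded by lines would be a tile.

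\head{2.1. Lemma.} {\sl Let $\mathcal F$ be a family of pairwise intersecting half-planes. Suppose that $\mathcal F$ is finite, or that it includes all but finitely many of the half-planes containing some tile $T$. Then some tile lies in every member of $\mathcal F$.}

\head{Proof.} If three pairwise intersecting half-planes had no common point, their lines would cross pairwise. So the finite case follows from Helly's theorem. In the second case, the members containing $T$ cut out a bounded polygon, which is already cut out by finitely many of them. Only finitely many members miss $T$. Thus the second case reduces to the first\done

We now transfer the tessellation to $\HH^4$. The {\it centre\/} of a tile is defined by $o_{gT_A}:=ga$ and $o_{gT_B}:=gb$. Let $h_B$ be the half-plane that contains $T_B$ and has $e$ on its boundary. The stabilizer of the line through $e$ is generated by $\sigma$ and $A^{-1}\sigma A$. Each of these exchanges $h_B$ with $h_B^*$ and $n$ with $-n$. Therefore the formulas
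$$n_{gh_B}:=gn,\qquad s_h(v):=\la v,n_h\ra$$
make sense for all half-planes, and $s_{h^*}=-s_h$. The hyperplane $s_h=0$ is the {\it wall\/} of the line $\partial h$.

A {\it gallery\/} is a sequence of tiles in which consecutive tiles share an edge. A shortest gallery between two tiles crosses each line that separates them once, and crosses no other line. A {\it word\/} $w=Xm_1\dots m_r$, with $X\in\{A,B\}$, encodes a gallery starting at $T_X$ as follows. We begin with $g=1$ and $Y=X$. When the current tile is $gT_Y$, the {\it turn\/} $m$, taken modulo the order of $Y$, means leaving the tile through the edge $gY^me$. We then replace $g$ by $gY^m$ and $Y$ by the other letter.

Let $g_w$ and $Y_w$ be the final values, and let $T_w$ be the final tile. Put $n_A:=n$, $n_B:=-n$, and
$$y(w):=g_w^{-1}n_X,\qquad\gamma(w,m):=\big\la y(w),Y_w^mn_{Y_w}\big\ra.$$
We write $y(w)=(y_0,y_1,y_2)$ in the system $z$ if $Y_w=A$, and in the system $\zeta$ if $Y_w=B$. Let $d$ be the order of $Y_w$. A turn $m$ is {\it admissible\/} after $w$ if
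$$2\leqslant m\leqslant d/2\quad\text{when }r=0,\qquad\qquad1\leqslant m\leqslant d-2\quad\text{when }r>0.$$
A {\it certificate\/} is a finite set $W$ of words, containing the words $A$ and $B$, such that every $w\in W$ satisfies:
\begin{itemize}
\item $y_0(w)>0$;
\item for every admissible turn $m$, either $wm\in W$ or $\gamma(w,m)<-1$.
\end{itemize}
{\it For the rest of this section, we assume that a certificate exists.}

\head{2.2. Lemma.} {\sl There is $\delta>0$ with the following property. For every half-plane $h$ and every tile $T\subset h$, there is a tile $T_0$ with an edge on $\partial h$ such that
$$s_h(o_T)\geqslant\delta\cosh\dist(o_T,o_{T_0}).$$
In particular, $s_h(o_T)\geqslant\delta$ if $T\subset h$, and $s_h(o_T)\leqslant-\delta$ otherwise.}

\head{Proof.} Among the galleries ending at $T$ and starting at a tile $T_0\subset h$ with an edge on $\partial h$, take a shortest one. We use induction on its length. Applying an element of $G$, we may assume that $T_0=T_X$ and that the edge is $e$. Then $n_h=-n_X$.

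First we make all the turns admissible. By minimality, no turn is $0$ and the first turn is not $\pm1$. The reflection of $\HH^2$ in the bisector of $e$ corresponds to complex conjugation and changes the signs of all turns. So we may assume that the first turn is admissible. The relations $B^{-1}=A^{-1}BA^{-1}$ and $A^{-1}=B^{-1}AB^{-1}$ allow us to replace turns $m,-1,m'$ by $m-1,1,m'-1$, where $m'$ may be absent. This gives another shortest gallery with the same ends. It creates no new turn $-1$, since no turn was $0$. The first turn can only decrease, and it cannot reach $1$. After finitely many replacements, all turns are admissible.

If the word $w$ of the gallery lies in $W$, then $s_h(o_T)=y_0(w)>0$. There are finitely many such words, so the inequality holds for a small $\delta$.

Otherwise, the word begins with some $wm$, where $w\in W$ and $\gamma(w,m)<-1$. Let $h'$ be the half-plane entered at this turn. Then $T\subset h'$, and $s_{h'}(o_T)>0$ by induction. The vector
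$$\tau:=n_{h'}-n_h=g_w\big(Y_w^mn_{Y_w}+y(w)\big)$$
satisfies $\la\tau,\tau\ra=2+2\gamma(w,m)<0$. It points to the future, because both summands in the brackets have positive $0$th coordinate. Only finitely many vectors $\tau$ arise. So, for a small $\delta$, we have $-\la v,\tau\ra\geqslant\delta\cosh\dist(v,o_{T_0})$ for all $v\in\HH^4$. It remains to note that $s_h(o_T)=s_{h'}(o_T)-\la o_T,\tau\ra$\done

\head{2.3. Lemma.} {\sl The action of $G$ on $\HH^4$ is proper and convex cocompact. For any compact subset of $\HH^4$, only finitely many pairs $h,h'$ that are apart satisfy $\min(s_h,s_{h'})\geqslant-1$ at some point of the subset.}

\head{Proof.} Distinct tiles are separated by a line. By Lemma 2.2, their centres are at distance at least $2\operatorname{arcsinh}\delta$. The stabilizers of tiles are finite, so the action is proper.

Take a ball centred at $o_T$. Call a line {\it near\/} if $|s_h|\leqslant1$ somewhere in the ball, where $h$ is a half-plane bounded by that line. By Lemma 2.2 and properness, only finitely many lines are near. Suppose that $h,h'$ are apart and that $\min(s_h,s_{h'})\geqslant-1$ at a point of the ball. One of the two, say $h$, misses $T$, so $\partial h$ is near. The line $\partial h'$ either is near or separates $T$ from $h$. This leaves finitely many pairs.

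The vertices of a line $L$ correspond to equally spaced points of $Gx$ on a geodesic $L'$ in its wall. Since $|s_h|$ is the hyperbolic sine of the distance to the wall, Lemma 2.2 and the hyperbolic Pythagorean theorem show that every centre projects to the wall within a uniformly bounded distance of $L'$. If $L$ separates $T$ from $T'$, the segment $[o_T,o_{T'}]$ meets the wall between the projections of its ends. So it meets the wall within a bounded distance of $Gx$. A ball of fixed radius centred in $Gx$ meets a bounded number of walls. Hence a unit subsegment contains a bounded number of these crossings. The number of lines separating $T$ from $T'$ is thus at most a constant times $1+\dist(o_T,o_{T'})$. So the orbit map is a quasi-isometric embedding, and the action is convex cocompact\done

Let $\Gamma\leqslant G$ be a torsion-free subgroup of finite index $N$, and put $M:=\HH^4/\Gamma$ and $S:=\HH^2/\Gamma$. We give $M$ the PL structure of a geodesic triangulation. Thus polyhedra are unions of geodesic simplices. A homeomorphism that is piecewise linear in Klein charts preserves polyhedra and collapses.

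The points $a$, $b$, $\sigma a=Ba$, $\sigma b=Ab$ are the vertices of a plane quadrangle centred at $x$. They are the centres of the four tiles around $\xi$. Let $\widetilde\Sigma$ be the union of the $G$-translates of this quadrangle, and let $\Sigma:=\widetilde\Sigma/\Gamma$. Define
$$O:=\big\{v\in\HH^4\mid\min\big(s_h(v),s_{h'}(v)\big)<0\text{ whenever }h,h'\text{ are apart}\big\}.$$
By Lemma 2.3, $O$ is open. If $h,h'$ are apart, one of them misses all four tiles around any given vertex. So $\widetilde\Sigma\subset O$ by Lemma 2.2. The unwanted intersections of walls lie outside $O$.

\head{2.4. Lemma.} {\sl Every compact subset of $M$ is carried into $O/\Gamma$ by a homeomorphism of $M$ that is piecewise linear in Klein charts and is the identity near $\Sigma$.}

\head{Proof.} By Lemma 2.3, we may assume that the subset is $K/\Gamma$, where $K$ is closed, convex, $\Gamma$-invariant, and contains $\widetilde\Sigma$ in its interior. For $0<\varepsilon<\frac12$, put
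$$\Phi:=\max\Big(-\tfrac12,\ \sup_{h,h'\text{ apart}}\big(\min(s_h,s_{h'})+\varepsilon\tanh\dist(h,h')\big)\Big).$$
Locally, $\Phi$ is the maximum of finitely many of these functions. It is continuous and $\Gamma$-invariant, and $\{\Phi<0\}\subset O$. For small $\varepsilon$, it is negative on $\widetilde\Sigma$.

Let $v\in K$ with $\Phi(v)\geqslant0$. Call a pair, and both of its members, {\it active\/} if it attains the supremum at~$v$. We claim that the half-planes opposite to the active ones intersect pairwise. If not, there are active pairs $h_1,h'_1$ and $h_2,h'_2$ with $h_2^*\subset h_1$. Then $h'_1,h'_2$ are apart and
$$\dist(h'_1,h'_2)\geqslant\dist(h'_1,h_1)+\dist(h_2,h'_2).$$
So the pair $h'_1,h'_2$ gives a value at $v$ strictly greater than $\Phi(v)$, a contradiction.

By Lemma 2.1, some tile $T$ misses all the active half-planes. Up to $\Gamma$, only finitely many families of active pairs can occur as $v$ and $\varepsilon$ vary. Hence we can choose $T$ with $t:=\dist(v,o_T)\leqslant t_0$, where $t_0$ is independent of $v$ and $\varepsilon$. Fix $\varepsilon$ so small that also $\varepsilon\cosh t_0<\delta$. For an active $h$, we have $s_h(v)\geqslant-\varepsilon$ and $s_h(o_T)\leqslant-\delta$. The derivative of $s_h$ at $v$ in the direction of $o_T$ is therefore
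$$\frac{s_h(o_T)-s_h(v)\cosh t}{\sinh t}\leqslant\frac{-\delta+\varepsilon\cosh t_0}{\sinh t}<0.$$

Work in the Klein model, and extend this direction to a constant vector field. Near $v$, the function $\Phi$ strictly decreases along the field, and points of $K$ moving along it stay in $K$. Take a small simplex containing $v$ in its interior, push $v$ slightly along the field, and extend conewise. This defines a homeomorphism of $M$ supported away from $\Sigma$, which we call a {\it move.} A move sends $K/\Gamma$ into itself, never increases $\Phi$, and strictly decreases $\Phi$ inside its simplex.

Let $\mu$ be the infimum of $\max_{K/\Gamma}\Phi\circ\psi$ over all finite compositions $\psi$ of moves. Suppose that $\mu\geqslant0$. Cover the compact set $\{\Phi=\mu\}\cap K/\Gamma$ by the open simplices of finitely many moves. Their composition sends $\{\Phi\leqslant\mu\}\cap K/\Gamma$ into $\{\Phi<\mu\}$. By compactness, it does the same to $\{\Phi\leqslant\mu+\eta\}\cap K/\Gamma$ for some $\eta>0$. This contradicts the definition of $\mu$. So $\mu<0$\done

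\head{2.5. Lemma.} {\sl The polyhedron $\Sigma$ is an embedded copy of $S$. Every compact subset of $O/\Gamma$ lies in a compact polyhedron that collapses to $\Sigma$.}

\head{Proof.} Let $c$ be an open cell of the tessellation: a tile, an edge, or a vertex. Let $O_c$ consist of the points $v$ such that, for all $h$, the number $s_h(v)$ is positive, zero, or negative according as $c$ lies in $h$, $\partial h$, or $h^*$. Clearly, $O_c$ is convex and lies in $O$.

Conversely, let $v\in O$. The lines whose walls contain $v$ cross pairwise, so there are at most two of them. Choose a side of each of these lines, and add all the half-planes $h$ with $s_h(v)>0$. Lemma 2.1 applies to this family and gives a tile. The one, two, or four tiles obtained from the different choices surround a cell $c$, and $v\in O_c$. Thus $O=\bigsqcup_cO_c$.

Each $O_c$ contains a distinguished point $o_c$. For a tile, it is the centre. For a vertex $g\xi$, it is $gx$. For an edge, it is the point where the wall meets the segment joining the two adjacent centres. The set $\widetilde\Sigma$ is the union of the triangles $o_co_{c'}o_{c''}$ over all incident triples.

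Enlarge the given compact set to a compact polyhedral neighbourhood of $\Sigma$ in $O/\Gamma$. Triangulate its lift equivariantly, compatibly with the walls. Let $Q_c$ be the convex hull of the vertices that lie in $\bigcup_{c'\subset\bar c}O_{c'}$. There are finitely many such vertices, because $\Gamma$ acts freely on the cells. The union just written is convex. Hence the $Q_c$ are polytopes that cover the lift, $Q_{c'}$ is a face of $Q_c$ for $c'\subset\bar c$, and the $Q_c$ intersect only along such faces. Also, $o_c$ lies in the relative interior of $Q_c$. So $Q_c$ is the cone $o_c*\partial Q_c$, and $\widetilde\Sigma$ is an embedded copy of the barycentric subdivision of the tessellation.

Put $\partial_0Q_c:=\bigcup_{c'\subset\bar c,\ c'\ne c}Q_{c'}$. A cone collapses to any subcone, so we can perform the following collapses equivariantly and in this order.
\begin{itemize}
\item For each tile $T$, collapse $Q_T$ to $o_T*\partial_0Q_T$.
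\item For each edge $c$ between tiles $T$ and $T'$, collapse $\{o_T,o_{T'}\}*Q_c$ to $\{o_T,o_{T'}\}*o_c*\partial_0Q_c$.
\item For each vertex $c$, collapse $\lambda_c*Q_c$ to $\lambda_c*o_c$, where $\lambda_c$ is the boundary of the quadrangle centred at~$o_c$.
\end{itemize}
What remains of $\bigcup_cQ_c$ is $\widetilde\Sigma$\done

\head{2.6. Lemma.} {\sl The surface $\Sigma$ is locally flat. For a suitable orientation of $M$, its self-intersection equals $N\big(\frac kp+\frac lq-\frac12\big)$.}

\head{Proof.} The corner at $a$ of the quadrangle centred at $x$ is spanned by the directions to $b$ and $Ab$. By (iii), the $p$ corners at $a$ project bijectively onto $p$ sectors of angle $2\pi/p$ in the $z_1$-plane. So, near $a$, the surface is the graph of a function $z_1\mapsto z_2$ in the Klein model. Similarly, near $b$, it is the graph of a function $\zeta_1\mapsto\zeta_2$. Near any other point, it is a plane or a plane bent along a line. Hence it is locally flat.

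Let $\nu$ have $z$-coordinates $(0,0,1)$. The real vectors form a $3$-dimensional space containing $a$ and $b$. By (iii), $\nu\notin\RR a+\RR b$, and there is a real vector $\nu'$ with $\zeta_0=\zeta_1=0$ such that $\nu'\equiv\nu$ modulo $\RR a+\RR b$.

Mark two points on $[a,b]$. Assign $\nu$ to the one nearer to $a$, and $\nu'$ to the other. Assign $0$ to $a$, $b$, and~$x$, and spread these assignments by $G$. Cut the four corners off each quadrangle at the marked points, and cone the remaining octagon from its centre. Linear interpolation now gives an equivariant map $\widetilde\Sigma\to V$. We push $\widetilde\Sigma$ slightly along this map.

The two quadrangles adjacent to $[a,b]$ are exchanged by conjugation, and $\bar x\ne x$. So, near an interior point of $[a,b]$, the surface is a graph over the directions of $[a,b]$ and $x-\bar x$. The vector $\nu$ is transverse to this graph, and no intersection arises there.

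Let $\Pi:=\RR a+\RR b+\RR x$. The normal plane of the quadrangle centred at $x$ is $V/\Pi$. It is identified both with the $z_2$-plane and with the $\zeta_2$-plane, and $\sigma$ acts on it by $-1$. The vectors $\nu$ and $A\nu$ form a basis of it, which we declare positive. In counterclockwise order, the sides $[a,b]$, $B[a,b]$, $\sigma[a,b]$, $A[a,b]$ carry the classes
$$\nu,\quad-A\nu,\quad-\nu,\quad A\nu.$$
Consecutive classes are independent. Thus the pushed surface meets $\widetilde\Sigma$ only in the orbits of $x$, $a$, and $b$, and the local intersection numbers are winding numbers.

At $x$, the above sequence winds $-1$ times. Going counterclockwise around $a$, we pass in each corner from $\nu$ to $A\nu$. This is a positive turn through $2\pi k/p$ in the $z_2$-plane, so the winding number is $k$. Going counterclockwise around $b$, we pass in each corner from $B\nu\equiv-A\nu$ to $\nu$. This turn is again positive, and its size in the $\zeta_2$-plane is $2\pi l/q$, so the winding number is $l$. The three orbits give $N/2$, $N/p$, and $N/q$ points of $\Sigma$, respectively\done

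\sect{3. Calculation}

Let $p,q,k,l$ be as in Section 2, with $k,l\geqslant2$. Put
$$(\varphi_0,\varphi_1,\varphi_2):=\big(0,\tfrac{2\pi}p,\tfrac{2\pi k}p\big),\qquad
(\theta_0,\theta_1,\theta_2):=\big(0,\tfrac{2\pi}q,\tfrac{2\pi l}q\big),\qquad
C_i:=\cos\varphi_i,\qquad D_j:=\cos\theta_j,$$
and assume that
\begin{equation}
\varphi_1+\theta_2<\pi,\qquad\varphi_2+\theta_1<\pi,\qquad\varphi_2+\theta_2>\pi.\tag{3.1}
\end{equation}
Then the numbers
$$u_0:=\frac{(1+D_1)(1+D_2)}{(1-C_1)(1-C_2)},\quad
u_1:=\frac{(C_1+D_1)(C_1+D_2)}{(1-C_1)(C_1-C_2)},\quad
u_2:=-\frac{(C_2+D_1)(C_2+D_2)}{(1-C_2)(C_1-C_2)}$$
are positive. So are the numbers $v_0,v_1,v_2$ obtained by interchanging the letters $C$ and $D$. With $(\epsilon_0,\epsilon_1,\epsilon_2):=(1,-1,-1)$, we have the partial fraction expansion
\begin{equation}
R(t):=\frac{(t-D_1)(t-D_2)}{(1+t)(C_1+t)(C_2+t)}=\sum_{i=0}^2\frac{\epsilon_iu_i}{C_i+t},
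\qquad\text{whence}\qquad\sum_{i=0}^2\epsilon_iu_i=1.\tag{3.2}
\end{equation}
For $0\leqslant i,j\leqslant2$, define
$$E_{ij}:=\frac{2\sqrt{u_iv_j}\cos\frac{\varphi_i}2\cos\frac{\theta_j}2}{C_i+D_j},\qquad
F_{ij}:=\frac{2\sqrt{u_iv_j}\sin\frac{\varphi_i}2\sin\frac{\theta_j}2}{C_i+D_j}.$$
Starting from a coordinate system $z$, put
\begin{equation}
\zeta_j:=\sum_i\epsilon_iE_{ij}\re z_i+\ii\sum_iF_{ij}\im z_i.\tag{3.3}
\end{equation}

\head{3.4. Lemma.} {\sl The functions $\zeta_j$ form a coordinate system, and
$$z_i=\sum_j\epsilon_jE_{ij}\re\zeta_j+\ii\sum_jF_{ij}\im\zeta_j.$$
The systems $z,\zeta$ and the vector $n:=\kappa^{-1}\big(b/\sqrt{v_0}-a/\sqrt{u_0}\big)$, where $\kappa^2:=2-u_0^{-1}-v_0^{-1}$ and $\kappa>0$, form a configuration. In the systems $z$ and $\zeta$, respectively,
$$n_A=\frac1\kappa\Big(\frac{u_0-1}{\sqrt{u_0}},\frac{\sqrt{u_1}}{\cos\frac{\varphi_1}2},\frac{\sqrt{u_2}}{\cos\frac{\varphi_2}2}\Big),\qquad
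n_B=\frac1\kappa\Big(\frac{v_0-1}{\sqrt{v_0}},\frac{\sqrt{v_1}}{\cos\frac{\theta_1}2},\frac{\sqrt{v_2}}{\cos\frac{\theta_2}2}\Big).$$}

\head{Proof.} Let $x$ have the coordinates $z_i=\sqrt{u_i}\,e^{\ii\varphi_i/2}$. By (3.2), $x\in\HH^4$. Let $\sigma$ be the reflection in $x$. Using (3.2) and $R(D_1)=R(D_2)=0$, we get
\begin{align*}
\re\zeta_j(x)&=\sqrt{v_j}\cos\tfrac{\theta_j}2\,\big(1+(1-D_j)R(D_j)\big)=\sqrt{v_j}\cos\tfrac{\theta_j}2,\\
\im\zeta_j(x)&=\sqrt{v_j}\sin\tfrac{\theta_j}2\,\big(1-(1+D_j)R(D_j)\big)=\sqrt{v_j}\sin\tfrac{\theta_j}2.
\end{align*}
Formula (3.3) can be rewritten as
$$\zeta_j(z)=\frac{\sqrt{v_j}}2\sum_i\epsilon_i\sqrt{u_i}\Big(\frac{z_i}{\cos\frac{\varphi_i-\theta_j}2}+\frac{\bar z_i}{\cos\frac{\varphi_i+\theta_j}2}\Big).$$
It follows that
$$\zeta_j(Az)+e^{\ii\theta_j}\zeta_j(z)=-2\sqrt{v_j}\,e^{\ii\theta_j/2}\la Az,x\ra=-2\la Az,x\ra\,\zeta_j(x).$$
In other words, $\zeta_j(\sigma Az)=e^{\ii\theta_j}\zeta_j(z)$.

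We have $\zeta_j(z)=-\la z,e_j\ra+\ii\la z,f_j\ra$, where $e_j:=(E_{0j},E_{1j},E_{2j})$ and $f_j:=(0,\ii F_{1j},\ii F_{2j})$. Clearly, $e_j\perp f_j$. The subspaces $\RR e_j+\RR f_j$ are $\sigma A$-stable and have different eigenvalues, so they are mutually orthogonal. From (3.2) and its derivative,
$$\la e_j,e_j\ra=\la f_j,f_j\ra=v_j(1-D_j^2)R'(D_j)=1\quad(j=1,2),\qquad\la e_0,e_0\ra=-2v_0R(1)=-1.$$
Since $\zeta_0(x)>0$, this shows that $\zeta$ is a coordinate system with the stated inverse, and that $B=\sigma A$. The two systems define the same conjugation by (3.3).

Finally, $b=e_0$, and
$$\la a,x\ra=-\sqrt{u_0},\qquad\la b,x\ra=-\sqrt{v_0},\qquad\la a,b\ra=-\sqrt{u_0v_0}.$$
These equalities give (ii). The formulas for $E_{i0}$ and $E_{0j}$ give (iii) and the coordinates of $n_A$ and $n_B$\done

\head{3.5. Theorem.} {\sl Suppose that $p,q,k,l$ satisfy {\rm(3.1)} and that the configuration of Lemma {\rm3.4} has a certificate. Let $\Gamma\leqslant G$ be a torsion-free subgroup of finite index $N$. Then $M=\HH^4/\Gamma$ is a complete convex cocompact hyperbolic manifold. It is diffeomorphic to a disc bundle over the closed orientable surface $S=\HH^2/\Gamma$, and
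$$|eM|=N\Big(\frac kp+\frac lq-\frac12\Big),\qquad\chi S=-N\Big(\frac12-\frac1p-\frac1q\Big).$$}

\head{Proof.} The first assertion is Lemma 2.3. By Lemmas 2.4 and 2.5, every compact subset of $M$ lies in a compact polyhedron that collapses to $\Sigma$. A regular neighbourhood of such a polyhedron is a regular neighbourhood of $\Sigma$. Hence $M$ is exhausted by regular neighbourhoods of $\Sigma$, each lying in the interior of the next. Two such nested neighbourhoods differ by a collar [RoS, Chapter 3]. So $M$ is PL homeomorphic to the interior of one of them.

By Lemma 2.6, $\Sigma$ is locally flat. A locally flat PL submanifold of codimension $2$ has a normal disc bundle [Wal], so the regular neighbourhood is a disc bundle over $S$. Its Euler number is the self-intersection found in Lemma 2.6. Smooth $4$-manifolds that are PL homeomorphic are diffeomorphic [Mun], [Cer]. The formula for $\chi S$ is the Riemann--Hurwitz formula\done

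\head{3.6. Calculation.} Take $(p,k;q,l):=(8,3;13,4)$. The inequalities (3.1) hold. To seven decimals,
$$(E_{ij})_{0\leqslant i,j\leqslant2}=\begin{pmatrix}2.8004550&2.2720565&1.2962668\\2.2620076&1.8545354&1.6362693\\1.3137236&1.6501331&-0.0541338\end{pmatrix},$$
$$(F_{ij})_{1\leqslant i,j\leqslant2}=\begin{pmatrix}0.1893378&0.9819120\\0.9819120&-0.1893378\end{pmatrix},$$
$$n_A=(0.8127036,\ 1.1143020,\ 0.6471617),\qquad n_B=(1.0948113,\ 1.2879069,\ 0.7347841).$$

The vectors $y(w)$ are found recursively from $y(A)=n_A$ and $y(B)=n_B$. Suppose that $Y_w=A$. Multiply $y_1$ and $y_2$ by $e^{-\ii m\varphi_1}$ and $e^{-\ii m\varphi_2}$. The product of the resulting vector with $n_A$ is $\gamma(w,m)$, and applying (3.3) to that vector gives $y(wm)$. If $Y_w=B$, use $\theta_1,\theta_2$, the vector $n_B$, and the inverse formula of Lemma 3.4.

The table lists a set $W$ of $25$ words, in which each digit is one turn. The fifth column lists the turns $m$ with $wm\in W$. The last column gives the largest value of $\gamma(w,m)$ over all the other admissible turns.
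$$\begin{array}{l|c|r|r|c|c}
w&y_0&\multicolumn{1}{c|}{y_1}&\multicolumn{1}{c|}{y_2}&wm\in W&\max\gamma\\\hline
A&0.813&1.114&0.647&2&-1.24\\
A2&2.276&1.847+0.424\ii&1.053-1.217\ii&2,3&-1.24\\
A23&2.968&1.502-0.914\ii&2.008-1.638\ii&&-1.21\\
A22&3.173&2.525+1.338\ii&0.684-1.560\ii&1,2&-3.92\\
A222&3.810&2.153+0.193\ii&2.008-2.609\ii&&-1.39\\
A221&4.791&4.761+0.450\ii&-0.443-0.942\ii&1,2&-2.45\\
A2212&5.192&3.571-0.290\ii&1.272-3.675\ii&&-2.16\\
A2211&4.301&3.815+0.391\ii&-1.047-1.923\ii&1&-1.82\\
A22111&6.133&5.281+1.604\ii&0.676-2.775\ii&2&-1.82\\
A221112&5.632&3.679+1.830\ii&1.002-3.851\ii&2&-2.46\\
A2211122&6.574&3.048+0.287\ii&4.515-3.802\ii&&-2.12\\\hline
B&1.095&1.288&0.735&2,3&-1.72\\
B2&2.117&2.020+0.278\ii&0.201-1.133\ii&1,2&-2.76\\
B22&3.811&2.424-0.185\ii&2.351-2.021\ii&&-1.81\\
B21&3.492&3.353+0.414\ii&0.035-1.334\ii&1,2&-2.30\\
B212&3.565&2.330+0.525\ii&0.929-2.672\ii&2&-2.30\\
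B2122&5.286&2.717+0.471\ii&3.907-2.464\ii&&-1.38\\
B211&4.230&4.098+0.207\ii&-0.697-1.254\ii&1&-2.40\\
B2111&5.478&4.616+0.834\ii&0.481-2.963\ii&2&-2.40\\
B21112&5.745&3.631+1.861\ii&1.825-3.745\ii&2&-2.89\\
B211122&6.958&3.421+1.104\ii&4.604-3.911\ii&&-1.34\\
B3&1.870&1.124+0.093\ii&1.217-1.320\ii&2&-1.32\\
B32&3.291&1.897+0.983\ii&2.343-1.334\ii&3&-1.81\\
B323&2.989&0.804-0.425\ii&2.483-1.716\ii&5&-1.79\\
B3235&5.076&2.389+0.697\ii&4.474+0.750\ii&&-1.64
\end{array}$$

The recursion was run with seven decimals (six in the last step of the two longest words), and the results were rounded for display. The identity $\la y,y\ra=1$ provides a check on each row. One step has Euclidean operator norm $E_{00}+\sqrt{E_{00}^2-1}<5.5$, and no word has more than seven turns. The accumulated rounding error is therefore below $0.15$ even in the worst case, whereas all the inequalities $y_0>0$ and $\gamma<-1$ hold with a margin greater than $0.2$. Thus $W$ is a certificate.

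By Theorem 3.5, a torsion-free subgroup of index $N$ gives
$$|eM|=\frac{19N}{104},\qquad\chi S=-\frac{31N}{104}.$$
Edmonds, Ewing, and Kulkarni [EEK] proved that a cocompact Fuchsian group has a torsion-free subgroup of index $N$ whenever $N$ is divisible by twice the least common multiple of the orders of its torsion elements. So we may take $N=208$. Then $S$ has genus $32$ and $|eM|=38$, which proves 1.3\done

\sect{References}

{\parindent=0pt\parskip=3pt

[ACh] S.~Anan$'$in, P.~V.~Chiovetto, {\it A couple of real hyperbolic disc bundles over surfaces,} Groups Geom. Dyn. {\bf14} (2020), no.~4, 1419--1428, arXiv:1609.02206

[AGG] S.~Anan$'$in, C.~H.~Grossi, N.~Gusevskii, {\it Complex hyperbolic structures on disc bundles over surfaces,} Int. Math. Res. Not. {\bf2011} (2011), no.~19, 4295--4375

[BaN] J.~Bajpai, M.~Nitsche, {\it Thin monodromy in $\mathrm O(5)$,} arXiv:2204.11770

[BeH] F.~Beukers, G.~Heckman, {\it Monodromy for the hypergeometric function ${}_nF_{n-1}$,} Invent. Math. {\bf95} (1989), 325--354

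[Bro] S.~Bronstein, {\it Almost-Fuchsian structures on disk bundles over a surface,} arXiv:2305.06665

[BrT] C.~Brav, H.~Thomas, {\it Thin monodromy in $\mathrm{Sp}(4)$,} Compos. Math. {\bf150} (2014), 333--343

[Cer] J.~Cerf, {\it Sur les diff\'eomorphismes de la sph\`ere de dimension trois $(\Gamma_4=0)$,} Lecture Notes in Math. {\bf53}, Springer, 1968

[EEK] A.~L.~Edmonds, J.~H.~Ewing, R.~S.~Kulkarni, {\it Torsion free subgroups of Fuchsian groups and tessellations of surfaces,} Invent. Math. {\bf69} (1982), 331--346

[FMS] E.~Fuchs, C.~Meiri, P.~Sarnak, {\it Hyperbolic monodromy groups for the hypergeometric equation and Cartan involutions,} J. Eur. Math. Soc. {\bf16} (2014), 1617--1671, arXiv:1305.0729

[GLT] M.~Gromov, H.~B.~Lawson Jr., W.~Thurston, {\it Hyperbolic $4$-manifolds and conformally flat $3$-manifolds,} Publ. Math. IH\'ES {\bf68} (1988), 27--45

[GrS] K.~Grove, K.~Shiohama, {\it A generalized sphere theorem,} Ann. of Math. {\bf106} (1977), 201--211

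[Ho] S.~L.~Ho, {\it On conformally flat circle bundles over surfaces,} arXiv:1412.5824

[Kap] M.~Kapovich, {\it On hyperbolic $4$-manifolds fibered over surfaces,} preprint (1993)

[Kui1] N.~H.~Kuiper, {\it Hyperbolic $4$-manifolds and tessellations,} Publ. Math. IH\'ES {\bf68} (1988), 47--76

[Kui2] N.~H.~Kuiper, {\it Fairly symmetric hyperbolic manifolds,} in {\sl Geometry and Topology of Submanifolds II,} World Scientific, 1990, 165--204

[Luo] F.~Luo, {\it Constructing conformally flat structures on some Seifert fibred $3$-manifolds,} Math. Ann. {\bf294} (1992), no.~3, 449--458

[Mun] J.~Munkres, {\it Obstructions to the smoothing of piecewise-differentiable homeomorphisms,} Ann. of Math. {\bf72} (1960), 521--554

[RoS] C.~P.~Rourke, B.~J.~Sanderson, {\it Introduction to piecewise-linear topology,} Springer, 1972

[Sag] M.~Sageev, {\it Ends of group pairs and non-positively curved cube complexes,} Proc. London Math. Soc. {\bf71} (1995), 585--617

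[Wal] C.~T.~C.~Wall, {\it Locally flat PL submanifolds with codimension two,} Proc. Cambridge Philos. Soc. {\bf63} (1967), 5--8

}

\end{document}
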